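# A short proof of the Le Maître–Wesolek theorem on profinite branch groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le Maître and Wesolek proved that nine properties of a profinite branch group are equivalent, among them strong just infiniteness, the Bergman property and the countable index property. We give a short, elementary proof of the whole theorem. The main simplification is to control one conjugacy class instead of the derived subgroup of a rigid stabilizer. We also remove two hypotheses from their result on homomorphisms to locally compact groups.

## 1. Introduction

Let $T$ be a locally finite rooted tree in which every vertex has at least two children, and let $V_n$ be its $n$-th level. For $G\le \operatorname{Aut}(T)$, the *rigid stabilizer* $K_v$ of a vertex $v$ consists of the elements of $G$ that fix every vertex outside the subtree rooted at $v$. Put
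$$R_n=\prod_{v\in V_n}K_v .$$
The group $G$ is a *profinite branch group* if it is closed in $\operatorname{Aut}(T)$, it is transitive on every level, and every $R_n$ has finite index in $G$.

Subgroups are not assumed closed, and homomorphisms and actions are not assumed continuous.

**Theorem** (Le Maître–Wesolek [LW, Theorems 1.7 and 4.7]). *For a profinite branch group $G$, the following are equivalent.*

1. *$G$ is strongly just infinite: every nontrivial normal subgroup is open.*
2. *Every commensurated subgroup is finite or open. Here $H$ is commensurated if $|H:H\cap g^{-1}Hg|<\infty$ for all $g\in G$.*
3. *Normal countable index property: every normal subgroup of countable index is open.*
4. *Countable index property: every subgroup of countable index is open.*
5. *Weak Steinhaus property: if $A=A^{-1}$ and countably many left translates of $A$ cover $G$, then some $A^k$ is a neighbourhood of $1$.*
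6. *Uncountable cofinality: $G$ is not the union of an increasing sequence of proper subgroups.*
7. *Cayley boundedness: every symmetric generating set $S\ni1$ satisfies $S^k=G$ for some $k$.*
8. *Property (FA): every action on a tree without inversions fixes a vertex.*
9. *Bergman property: every isometric action on a metric space has bounded orbits.*

### Previous work

The only earlier proof I know is the one in [LW]. Later results on commensurated subgroups, by Wesolek [W] and by Caprace and Le Boudec [CL], concern finitely generated branch groups and use the structure theory of locally compact groups.

The proof in [LW] first characterizes (1) through the derived subgroups $K_v'$. To obtain (5) and (9), it places some $K_v'$ in a bounded power of a given set. This uses sets that are "full above a vertex", a quantitative double commutator argument, finiteness of commutator width, and several lemmas on countable coverings by translates.

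The other implications use the Bergman–Lenstra theorem, Bass's theorem on profinite groups acting on trees, the structure theory of infinite abelian groups, Pontryagin duality and the Peter–Weyl theorem.

### What is new

The proof below uses none of the tools just listed.

- **Properties (5) and (9)** are reduced to controlling one nontrivial conjugacy class. A short diagonal argument does this, with no commutator calculation.
- **Property (2)** follows from an orbit count and one commutator.
- **The converses** all follow from a single construction, with no case distinction.

Besides elementary group theory and topology, we use two textbook facts. One is the Baire category theorem for compact Hausdorff spaces. The other is Baer's extension lemma: a homomorphism from a subgroup of an abelian group to a divisible abelian group extends to the whole group.

Several ideas are inherited. Diagonalizing over disjoint supports goes back to Dixon, Neumann and Thomas [DNT] and is used in [LW]. The use of density and uncountability for Steinhaus properties follows Rosendal and Solecki [RS] and [LW]. Bounded generation by conjugacy classes was applied to automatic continuity by Dowerk and Thom [DT]. The commutator arguments are variants of those of Higman [H] and Grigorchuk [G]; see Le Boudec and Matte Bon [LM] for a much more general commutator lemma. The compact generating set at the end of Section 4 is Khelif's idea ([K], with proof in [LW]).

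## 2. Two lemmas

Groups act on the right. We write $x^g=g^{-1}xg$ and $[x,g]=x^{-1}x^g$. For subsets $X,Y$ of a group, $X^Y=\{x^y:x\in X,\ y\in Y\}$. Derived subgroups are taken without closure.

The first lemma is standard.

**Lemma 1.** *Let $S\ni 1$ be a compact symmetric subset of a compact Hausdorff group. If $\langle S\rangle$ has countable index, then it is open and equals $S^k$ for some $k$. In particular, taking $S=\{1\}$, a countable compact Hausdorff group is finite.*

*Proof.* Countably many translates of the closed sets $S^j$ cover the group. By Baire's theorem, some $S^j$ has nonempty interior $U$. Thus $\langle S\rangle$ is open, hence closed, hence compact. It is the increasing union of the open sets $S^iU\subseteq S^{i+j}$, so it equals one of them. ∎

From now on $G$ is a profinite branch group. Applying Lemma 1 to $S=x^G\cup(x^{-1})^G\cup\{1\}$ gives:

> **(∗)** If $G$ satisfies (1) and a symmetric set $X\ni1$ contains $x^G$ for some $x\ne1$, then some $X^k$ contains an open subgroup.

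We record some immediate consequences of the definition. We have $K_v^g=K_{vg}$. Rigid stabilizers of disjoint subtrees commute and intersect trivially. Each $K_v$ is compact, so $R_n$ is closed, and is therefore an open normal subgroup.

The levels have unbounded size, so $G$ is infinite. Hence $R_n$ is infinite, and so are its mutually conjugate factors $K_v$. By Lemma 1, **each $K_v$ is uncountable**.

If $\tau\in G$ moves $w$, then $K_w^\tau\cap K_w=1$. Thus:

> **(∗∗)** An element that moves $w$ commutes with no nontrivial element of $K_w$.

A nontrivial element of $K_v$ moves some descendant $w$ of $v$, and $K_w\le K_v$. Hence **each $K_v$ is nonabelian**.

Fix a ray from the root. For each $n\geq1$ choose $v_n\in V_n$ that is off the ray but whose parent is on it. The subtrees rooted at $v_1,v_2,\dots$ are pairwise disjoint.

**Lemma 2.** *Suppose $G=\bigcup_{n\ge1}P_n$, and let $x_n\in K_{v_n}$ for each $n$. Then $x_n^{R_n}\subseteq x_n^{P_n}$ for some $n$.*

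*Proof.* All factors of $R_n$ other than $K_{v_n}$ centralize $x_n$. So if the conclusion fails, there are $g_n\in K_{v_n}$ with $x_n^{g_n}\notin x_n^{P_n}$ for every $n$. The products $g_1\cdots g_m$ converge to an element $g\in G$ that agrees with $g_n$ on the subtree rooted at $v_n$. Then $x_n^g=x_n^{g_n}$ for every $n$, so $g$ lies in no $P_n$, a contradiction. ∎

## 3. Condition (1) implies the others

### (1) ⇒ (9)

A *length function* is a map $\ell:G\to[0,\infty)$ with $\ell(1)=0$, $\ell(g^{-1})=\ell(g)$ and $\ell(gh)\le\ell(g)+\ell(h)$. We show that **every length function on $G$ is bounded**. Applied to $\ell(g)=d(o,og)$, for a point $o$ of a metric space with an isometric action, this gives (9).

Apply Lemma 2 with $P_n=\{g:\ell(g)\le n\}$ and any nontrivial $x_n\in K_{v_n}$. For some $n$, the function $\ell$ is bounded on $x_n^{R_n}$, by $\ell(x_n)+2n$. Since $R_n$ has finite index, $\ell$ is bounded on $x_n^G$. By (∗), it is bounded on an open subgroup. That subgroup has finite index, so $\ell$ is bounded on $G$. ∎

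### (1) ⇒ (5)

Let $A$ be as in (5). By (∗), it suffices to show that **$A^8$ contains a nontrivial conjugacy class**.

Taking inverses, write $G=\bigcup_{i\in\mathbb N}At_i$. By Baire's theorem $\overline A$ has nonempty interior. By compactness, $FA$ is dense for some finite $F\subseteq G$. Consider the symmetric set
$$B=\{b\in G:\ b^F\subseteq A^2\}.$$

Colour each $g\in G$ by recording, for every $f\in F$, the least $i$ with $f^{-1}g\in At_i$. There are countably many colour classes; list them as $P_1,P_2,\dots$, allowing repetitions. If $g$ and $h$ have the same colour, then
$$(gh^{-1})^f=(f^{-1}g)(f^{-1}h)^{-1}\in A^2\qquad(f\in F),$$
so $gh^{-1}\in B$. In particular, each uncountable group $K_{v_n}$ contains a nontrivial element $x_n\in B$.

Take $n$ as in Lemma 2, put $x=x_n$, and pick $s\in P_n$. Then
$$x^{R_ns^{-1}}\subseteq x^{P_ns^{-1}}\subseteq x^B\subseteq B^3 .$$
Since $R_n$ is open and $s^{-1}FA$ is dense, $G=R_ns^{-1}FA$. Therefore
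$$x^G\subseteq (B^3)^{FA}\subseteq (A^6)^A\subseteq A^8. \qquad ∎$$

### (1) ⇒ (2)

Let $H$ be an infinite commensurated subgroup, and put $i(g)=|H:H\cap H^g|$. Then
$$i(gh)\le |H:H\cap H^h|\,|H^h:H^h\cap H^{gh}|=i(h)\,i(g).$$
So $\log i(g)+\log i(g^{-1})$ is a length function. It is bounded, so there is $c$ with $i(g)\le c$ for all $g$.

*The orbits of $H$ on $T$ have unbounded size.* Given $v\in V_n$, choose a finite $F\subseteq G$ with $vF=V_n$. The group $R_n\cap\bigcap_{f\in F}H^f$ contains a finite index subgroup of $H$, so it contains some $y\neq1$. This element fixes $V_n$ pointwise and moves a descendant of some $vf$ with $f\in F$. Thus $fyf^{-1}\in H$ fixes $v$ and moves a descendant $w$ of $v$. The ancestor map $wH\to vH$ is onto but not injective, so $|wH|>|vH|$. Iterating proves the claim.

*The group $H$ contains some $K_v'$.* Choose $v$ with $|vH|>2c^2$, and let $a,b\in K_v$. The subgroup
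$$L=\{h\in H:\ h^a,h^b\in H\}$$
has index at most $c^2$ in $H$, so $|vL|>2$. Pick $h,k\in L$ with $v,vh,vk$ distinct. Both
$$h^{-1}h^a=(a^{-1})^h\,a\qquad\text{and}\qquad k^{-1}k^b=(b^{-1})^k\,b$$
lie in $H$. In $K_v\times K_{vh}\times K_{vk}$ they have the forms $(a,*,1)$ and $(b,1,*)$, so their commutator is $[a,b]$. Hence $K_v'\le H$.

Let $n$ be the level of this $v$. For every $g$ we have $K_{vg}'\le H^g$, so $H$ contains a finite index subgroup of $K'_{vg}$. It therefore contains a finite index subgroup of $R_n'=\prod_{u\in V_n}K_u'$. The group $R_n'$ is nontrivial and normal, hence open. So $H$ has finite index in $G$. Its normal core is then nontrivial, hence open, and so $H$ is open. ∎

### The remaining conditions

The following standard implications do not use (1).

**(5) ⇒ (4) ⇒ (3).** Apply (5) to a subgroup of countable index. The second implication is trivial.

**(9) ⇒ (7).** Apply (9) to the action on a Cayley graph.

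**(9) ⇒ (8)** (as in [S]). A bounded orbit spans an invariant subtree of finite diameter. Its centre is an invariant vertex or edge. In the absence of inversions, a vertex is fixed.

**(8) ⇒ (6)** (as in [S]). Suppose $G$ is the increasing union of proper subgroups $G_n$. On the disjoint union of the coset spaces $G_n\backslash G$, join $G_ng$ to $G_{n+1}g$. This graph is connected because the $G_n$ exhaust $G$. It has no cycles because each vertex has just one neighbour with larger $n$. The group $G$ acts on this tree without inversions and without a fixed vertex.

## 4. The converses

Each of (2)–(9) implies one of (2), (3), (6), (7). So it remains to show that these four fail if $G$ has a nontrivial normal subgroup $N$ that is not open.

Choose $\tau\in N$ moving a vertex $v\in V_n$, and put $R=R_n$. By (∗∗), the conjugates $\tau^a$ with $a\in K_v$ are pairwise distinct. Thus $N$ is infinite, and **(2) fails**.

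For the other three conditions we construct one quotient.

**Claim.** *$G$ has a countable quotient $\Gamma$ that is not finitely generated and is a subgroup of a compact metrizable group.*

*Proof.* The subgroups $K_v$ and $K_v^\tau$ commute and have the same image in $G/N$. That image is therefore abelian, so $K_v'\le N$. Conjugating gives $R'\le N$, so $R'$ is not open. The commutators of $R$ form a compact symmetric set containing $1$. By Lemma 1, $R/R'$ is uncountable.

Let $C$ be the union of a strictly increasing sequence of finitely generated subgroups of $R/R'$. It is countable and not finitely generated. By Baer's lemma, homomorphisms to $\mathbb R/\mathbb Z$ separate the points of $C$. So $C$ embeds in the compact divisible group $E=(\mathbb R/\mathbb Z)^{\mathbb N}$.

By repeatedly adjoining roots, enlarge the image of $C$ to a countable divisible subgroup $D\le E$. Baer's lemma extends the embedding $C\to D$ to $R/R'$. We obtain a homomorphism $\varphi:R\to D$. Its image is abelian and contains a copy of $C$, so it is not finitely generated.

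Now induce $\varphi$ to $G$. Let $t_1=1,t_2,\dots,t_m$ be coset representatives for $R$. Let $\Phi(g)$ be the monomial matrix with entry $\varphi(t_igt_j^{-1})$ in each position $(i,j)$ for which $t_igt_j^{-1}\in R$. This is the usual induced homomorphism
$$\Phi:G\longrightarrow D^m\rtimes\operatorname{Sym}(m)\ \le\ E^m\rtimes\operatorname{Sym}(m).$$
The first semidirect product is countable, and the second is compact and metrizable.

Put $\Gamma=\Phi(G)$. Its finite index subgroup $\Phi(R)$ is diagonal, and the first entry maps it onto $\varphi(R)$. Since finite generation passes to finite index subgroups and to quotients, $\Gamma$ is not finitely generated. ∎

The kernel of $G\to\Gamma$ has countably infinite index, so it is not open, and **(3) fails**.

The group $\Gamma$ is the union of an increasing sequence of finitely generated, hence proper, subgroups. Their preimages show that **(6) fails**.

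Finally we use Khelif's idea. Let $U_1\supseteq U_2\supseteq\cdots$ be a basis of open neighbourhoods of $1$ in the compact group containing $\Gamma$. For each $j$, the sets $\gamma U_j$ with $\gamma\in\Gamma$ cover the compact set $\overline\Gamma$. So we can choose finite sets $F_1\subseteq F_2\subseteq\cdots$ with union $\Gamma$ such that $\Gamma\subseteq F_jU_j$. The finite sets
$$S_j=F_j^{-1}F_{j+1}\cap U_j$$
satisfy $F_{j+1}\subseteq F_jS_j$. Hence $F_1\cup S_1\cup S_2\cup\cdots$ generates $\Gamma$.

Add $1$ and all inverses to obtain a symmetric generating set $S$. Every neighbourhood of $1$ contains all but finitely many points of $S$, so $S$ is compact. If $S^k=\Gamma$, then $\Gamma$ is a countably infinite compact group, contrary to Lemma 1. The preimage of $S$ in $G$ therefore shows that **(7) fails**.

This completes the proof of the Theorem. ∎

## 5. A tenth equivalent condition

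In [LW, Corollary 5.6], the "only if" part of the next statement is proved under two further hypotheses: that $G$ locally has derangements, and that its rigid stabilizers have uniformly bounded commutator width. Neither is needed.

**Corollary.** *A profinite branch group $G$ is strongly just infinite if and only if every homomorphism from $G$ to a locally compact Polish group is continuous.*

Here, and only here, we use the Peter–Weyl theorem: every compact Hausdorff group embeds topologically in a product of finite-dimensional unitary groups. The reduction to a compact target is from [LW], and the nonlinearity argument is due to Abért [A].

*Proof.* Countable discrete groups are locally compact and Polish, so the continuity condition implies (3), hence (1).

Conversely, assume (1), and let $\psi:G\to M$ be a homomorphism to a locally compact Polish group. Write $M$ as an increasing union of compact symmetric sets $C_n$, with $C_0=\{1\}$. Then $\ell(g)=\min\{n:\psi(g)\in (C_n)^n\}$ is a length function, so it is bounded. Thus $\overline{\psi(G)}$ is compact.

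By Peter–Weyl, it now suffices to show that every homomorphism $\rho:G\to \mathrm{GL}_d(\mathbb C)$ has open kernel. By (1), it suffices to show that $\rho$ is not injective.

Choose noncommuting $a_n,b_n\in K_{v_n}$ for each $n$. If $\rho$ were injective, $\rho(b_n)$ would commute with $\rho(a_m)$ for all $m\ne n$, but not with $\rho(a_n)$. The infinitely many $d\times d$ matrices $\rho(a_n)$ would then be linearly independent, which is impossible. ∎
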